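# No Paradox, No Bias, and Close to Quota

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gölz, Peters, and Procaccia (2022) gave a randomized apportionment method that avoids the population paradox ex post and gives each state its exact quota in expectation. For a house of size $h$, its outcomes typically miss the quotas by order $\sqrt h$ seats. We determine when this error can be made independent of $h$. For three or more states, no method with both properties has such a bound with certainty, so none satisfies lower quota or upper quota. A bound independent of $h$ does become possible under any one of three concessions: the bound may fail with arbitrarily small probability, or the house size is fixed, or exact expectations are required only when every state deserves at least one seat. In the last case the method is a simple randomization of Webster's method, and its guarantee is within $3/2$ seats of the best that population monotonicity permits. Our lower bound also shows that quota and population monotonicity are incompatible for four states at a fixed house size.

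## 1 Introduction

The 2020 census entitled California to 51.99 of the 435 seats in the US House of Representatives, and Wyoming to 0.76. There are three things one may ask of a rule that turns these *standard quotas* into whole seats. Each state should end up near its quota. No state should be systematically shortchanged. And a growing state should never hand a seat to a shrinking one, which is known as the *population paradox*.

These demands are in conflict. Balinski and Young (1982) showed that a *population monotone* rule, one that avoids the paradox, cannot always round each quota to an adjacent integer. Nor can a deterministic rule give Wyoming 0.76 seats. Grimmett (2004) answered the second difficulty with a lottery that is *ex ante proportional*: every state gets exactly its quota in expectation. His lottery does not avoid the paradox.

Gölz, Peters, and Procaccia (2022) then found a lottery over population monotone rules that is ex ante proportional. It is a divisor method whose rounding thresholds come from independent Poisson processes. Unfortunately, its outcome is distributed as if each seat were raffled separately, so California's delegation has a standard deviation of 6.8 seats. They asked whether one could at least add *lower quota* or *upper quota*, the two halves of the requirement to round to an adjacent integer. Behind this lies a broader question: **how close to the quotas can a population monotone and ex ante proportional lottery stay?**

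### 1.1 Our Approach and Results

Let there be $n$ states and $h$ seats, and let state $i$ have population share $s_i$ and quota $q_i=hs_i$. A state's *deviation* is the distance between its number of seats and its quota.

Section 3 proves two lower bounds. Population monotonicity alone forces deviations approaching $(n-1)s_i/2$, even if only equal house sizes are compared (Theorem 1). If we compare different house sizes and also require ex ante proportionality on every input, deviations of order $\sqrt h$ must occur with positive probability (Theorem 2). This answers the question about lower and upper quota in the negative.

Our main results are three methods whose deviations do not grow with $h$. Each relaxes one condition in Theorem 2.

| | Monotone across house sizes | Ex ante proportional | Deviation | Bound holds |
|---|---|---|---|---|
| Theorem 2 | yes | on all inputs | $o(\sqrt h)$ is impossible | surely |
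| Theorem 3 | yes | **if all $q_i\ge1$** | $\frac32+\frac{n-2}{2}s_i$ on these inputs | surely |
| Theorem 4 | yes | on all inputs | $C(n,\delta)$ | **with probability $1-\delta$**, on all inputs at once |
| Theorem 5 | **fixed house size** | on all inputs | $C(n)$ | surely |

The method of Theorem 3 shifts Webster's rounding thresholds by one random number per state. It is exactly proportional on the 2020 census, where it brings California's standard deviation below 0.7 seats. Theorems 4 and 5 are existence results, and we do not optimize their constants. For both, we express ex ante proportionality as the constancy of a potential function. We build a lottery whose potential is nearly constant, and then cancel the remainder exactly.

### 1.2 Related Work

**Randomized apportionment.** Besides the Poisson method, the closest work is that of Cembrano et al. (2024). They show that lotteries over stationary divisor methods have worst-case deviation linear in $h$ when $n$ may grow. They also combine quota, population monotonicity, and ex ante proportionality by letting the realized house size miss its target. Our methods always allocate exactly $h$ seats. Correa et al. (2024) and Aziz, Mackenzie, and Suzuki (2026) study a different kind of monotonicity, which concerns the distribution of a coalition's seats.

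**Impossibility theorems.** Gölz et al. removed the regularity assumptions from the Balinski–Young theorem for $n\ge5$. Varshney (2026) did so for $n=4$ by comparing different house sizes, and left the fixed-house case open. Theorem 1 settles that case.

**Webster's method and dithering.** Sainte-Laguë (1910) characterized Webster's method by least squares. Janson (2014) showed that it is asymptotically unbiased for generic shares when the house size is random. The distribution in our Lemma 2, including its range and variance, is his limit distribution. The idea behind Theorem 3 comes from signal processing, where a uniform *dither* makes the error of a lattice quantizer uniform (Schuchman 1964; Zamir and Feder 1996). Varshney (2026) also views apportionment as lattice quantization.

## 2 Model

We use the model of Gölz et al. The states are $N=\{1,\dots,n\}$, with $n\ge2$. For a nonnegative vector $x$, write $|x|=\sum_i x_i$. An *input* consists of a profile $p\in\mathbb N^n$ of positive populations and a house size $h\in\mathbb N$. The shares are $s=p/|p|$ and the quotas are $q=hs$. A *solution* $f$ assigns to each input a vector $f(p,h)\in\mathbb Z_{\ge0}^n$ with sum $h$.

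- **Quota:** $\lfloor q_i\rfloor\le f_i(p,h)\le\lceil q_i\rceil$ always holds. The two inequalities are *lower* and *upper quota*.
- **Population monotonicity:** there are no inputs $(p,h),(p',h')$ and states $i,j$ with $p_i'\ge p_i$, $p_j'\le p_j$, $f_i(p',h')<f_i(p,h)$, and $f_j(p',h')>f_j(p,h)$.
- **Fixed-house population monotonicity:** the same, but only for $h'=h$.

The stronger *relative* versions replace the two conditions on populations by $p_i'/p_i\ge p_j'/p_j$. Our lower bounds assume the weaker versions, and our constructions satisfy the relative ones.

A *method* $F$ is a random solution. It satisfies one of these axioms if the solution does so almost surely. It is *ex ante proportional* on an input if $\mathbb E F(p,h)=q$. If no input is named, this is required on all inputs. As there are countably many inputs, we discard null events freely.

All our constructions use divisor rules with state-specific thresholds. Give each state $i$ a sequence of *signposts* $0\le x^i_1\le x^i_2\le\cdots$. The *signpost solution* sorts the pairs $(i,t)$ by $x^i_t/p_i$, breaks ties lexicographically, and awards a seat for each of the first $h$ pairs. Write
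$$Z_i(y)=\#\{t:x^i_t\le y\},\qquad Z(y_1,\dots,y_n)=\sum_i Z_i(y_i).$$
We often specify signposts through the counting functions $Z_i$.

**Lemma 1.** *Signpost solutions satisfy relative population monotonicity. If the signposts are positive and $|Z_i(y)-y|\le D$ for all $i$ and $y\ge 0$, then all deviations are at most $nD$.*

*Proof.* Suppose that $i$ loses and $j$ gains seats although $p_i'/p_j'\ge p_i/p_j$. Then some $(i,t)$ precedes some $(j,t')$ under $p$ and follows it under $p'$. Hence
$$x^i_t\le x^j_{t'}\,p_i/p_j\le x^j_{t'}\,p'_i/p'_j\le x^i_t.$$
So the pairs are tied under both profiles and must be ordered in the same way, a contradiction.

For the second claim, let $\lambda$ be the $h$th smallest ratio $x^i_t/s_i$. Since $f_i$ lies between $Z_i(\lambda s_i)$ and its left limit, $d_i=f_i-\lambda s_i$ satisfies $|d_i|\le D$. Now use $f_i-q_i=(1-s_i)d_i-s_i\sum_{j\ne i}d_j$. ∎

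## 3 Lower Bounds

### 3.1 Population Monotonicity Costs $(n-1)/2$ Seats

Call a method *sublinear* if its deviations at house size $h$ are surely at most some $D(h)=o(h)$.

**Theorem 1.** *Let $F$ be sublinear and fixed-house population monotone. Fix a positive share vector $s$ and a state $i$. As $h\to\infty$:*

*(a) for each solution $f$ drawn by $F$, there are profiles with shares tending to $s$ on which $|f_i-q_i|\ge\frac{n-1}{2}s_i-o(1)$;*

*(b) there are profiles with shares tending to $s$ on which $\mathbb E(F_i-q_i)^2\ge\frac{n-1}{2\pi e}s_i^2-o(1)$.*

*Proof.* Let $i=1$ and $m=n-1$. Choose integers $L=o(h)$ with $D(h)+1=o(L)$. Consider the box of $(hL)^m$ profiles with
$$p_1=\lceil h^2s_1\rceil,\qquad p_j\in\lceil h^2s_j\rceil+\{1,\dots,hL\}\quad(j\ge2).$$
Uniformly over $p,p'$ in the box,
$$|q_1(p)-q_1(p')|=(1+o(1))\,\frac{s_1}{h}\,\big||p|-|p'|\big|.\tag{1}$$
Fix a solution $f$, and partition the box into *cells* according to the value of $f(p,h)$.

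*There are at most $L^m$ cells.* With $z_j=(p_j-h^2s_j)/h$, we have $q_j=hs_j+z_j-s_j\sum_{k\ge2}z_k+o(L)$ for $j\ge2$. The linear part has determinant $1-\sum_{j\ge2}s_j=s_1$. So $(f_2,\dots,f_n)$ is an integer point within distance $o(L)$ of a parallelepiped of fixed shape and volume $s_1L^m$. There are $(s_1+o(1))L^m$ such points, which is at most $L^m$ for large $h$.

*Each cell is closed under coordinatewise maxima and minima.* Let $p,p'$ lie in one cell. If $p\vee p'$ has a different apportionment, some state $j$ gains and some state $k$ loses. The population of $j$ in $p\vee p'$ equals that in one of the two profiles, say $p$, and the population of $k$ is at least $p_k$. This is a paradox. For $p\wedge p'$, compare instead with the profile in which the loser's population is unchanged.

*Part (a).* Some cell contains at least $h^m$ profiles. The side lengths of its bounding box, counted in integer points, have product at least $h^m$ and hence sum at least $mh$. The top and bottom corners both lie in the cell, and their total populations differ by at least $m(h-1)$. By (1), state 1's quotas at these corners differ by at least $ms_1-o(1)$, while its number of seats is the same.

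*Part (b).* Draw $p$ uniformly from the box and let $a=f(p,h)$. The conditional entropy of $p$ given $a$ is at least $m\log h$. An integer random variable of variance $v$ has entropy at most $\frac12\log(2\pi e(v+\frac1{12}))$, as one sees by adding uniform noise and comparing with a Gaussian. Subadditivity of entropy and Jensen's inequality therefore give
$$\sum_{j\ge2}\mathbb E\operatorname{Var}(p_j\mid a)\ge m\Big(\frac{h^2}{2\pi e}-\frac1{12}\Big).$$
Under the uniform distribution on a finite distributive lattice, increasing functions have nonnegative covariance (Fortuin, Kasteleyn, and Ginibre 1971). Each cell is such a lattice, so the same lower bound holds for $\mathbb E\operatorname{Var}(|p|\mid a)$. By (1),
$$\mathbb E(a_1-q_1)^2\ge\mathbb E\operatorname{Var}(q_1\mid a)\ge \frac{ms_1^2}{2\pi e}-o(1),$$
uniformly in $f$. Average over $f$ and take the worst profile in the box. ∎

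Letting $s_i\to1$ gives the following. A solution that is not sublinear has unbounded deviations, so no assumption is needed.

**Corollary 1.** *For every fixed-house population monotone solution, the supremum of the deviations is at least $(n-1)/2$. In particular, no such solution satisfies quota if $n\ge4$.*

### 3.2 Ex Ante Proportionality Is Incompatible with a Sure Bound

The next proof uses a very small state as a probe. Ex ante proportionality determines when this state receives its rare seats in competition with one large state, with another, or with both. These three requirements are consistent only if the two large states drift apart.

**Theorem 2.** *Let $n\ge3$, and let $F$ be population monotone and ex ante proportional. For every integer $H\ge2$, there is an input with $h\le H$ and $p_2=p_3$ on which $|F_2-F_3|\ge\sqrt{H/2}-1$ with positive probability.*

*Proof.* Let $D$ be the largest value that $|F_2-F_3|$ takes with positive probability on such inputs. Put $G=H-D$ and $\varphi(x)=(G-x)_+^2$. We may assume $G\ge2$. For large $M$, consider
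$$p^A=(M,M^2,1,1,\dots),\qquad p^B=(M,1,M^2,1,\dots),\qquad p^C=(M,M^2,M^2,1,\dots).$$
Population monotonicity with $p'=p$ shows that seats are awarded one at a time as $h$ grows. By ex ante proportionality, each seat goes to state $i$ with probability $s_i$. Thus, outside an event of probability $O(M^{-2})$, no state of population 1 gets one of the first $H$ seats in any of the three profiles. Fix a solution $f$ outside this event, and set $f(\cdot,0)=0$.

If $f(p^C,h)=(t,\alpha,\beta,0,\dots)$ with $h\le H$, then
$$f_1(p^A,t+\alpha)=t=f_1(p^B,t+\beta).\tag{2}$$
Indeed, states 1 and 2 have the same populations and the same combined number of seats on $(p^A,t+\alpha)$ as on $(p^C,h)$. Any change in their seats would be a paradox. The same applies to states 1 and 3 on $p^B$.

Let $a_t,b_t,c_t\in\mathbb N\cup\{\infty\}$ be the house sizes at which state 1 receives its $t$th seat under $p^A,p^B,p^C$.

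- If $c_t\le H$, then (2) at $c_t-1$ and $c_t$ gives $|a_t-b_t|\le D$ and $a_t+b_t=c_t+t\ge c_t+1$. Since $\varphi$ is nonincreasing and $\varphi''\le2$, we get $\varphi(2a_t)+\varphi(2b_t)\le2\varphi(c_t+1)+2D^2$.
- If $c_t>H$, then (2) at $H$ gives $a_t,b_t>(H-D)/2$, so $\varphi(2a_t)=\varphi(2b_t)=0$.

Therefore
$$\sum_t\big(\varphi(2a_t)+\varphi(2b_t)\big)\le2\sum_{t:\,c_t\le H}\big(\varphi(c_t+1)+D^2\big).$$
For every solution, both sides are bounded in terms of $H$. Up to $O(M^{-2})$, a given seat goes to state 1 with probability $1/M$ under $p^A$ and $p^B$, and $1/(2M)$ under $p^C$. Take expectations, multiply by $M$, and let $M\to\infty$. This yields
$$HD^2\ge2\sum_{k\ge1}\varphi(2k)-\sum_{k\ge2}\varphi(k)=\varphi(2)-\varphi(3)+\varphi(4)-\dots=\frac{(G-1)(G-2)}2.$$
Hence $D\sqrt{2H}\ge H-D-2$, and $D\ge(H-2)/(\sqrt{2H}+1)\ge\sqrt{H/2}-1$. ∎

One of the two equal states deviates by at least $D/2$, and the differences $F_i-q_i$ sum to zero. So both a surplus and a deficit of at least $D/(2n)$ occur.

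**Corollary 2.** *For $n\ge3$, no population monotone and ex ante proportional method satisfies lower quota or upper quota, even up to an additive $o(\sqrt h)$.*

## 4 The Dithered Webster Method

Webster's solution has signposts $t-\frac12$. We shift them by correlated random amounts.

**Construction 1.** Choose a state $j$ uniformly at random and set $w_j=\frac12$. Draw the other $w_i$ independently and uniformly from $[-\frac12,\frac12]$. Let $V_i=w_i-\frac1n\sum_kw_k$, and use the signposts
$$x^i_t=\max\{0,\ t-\tfrac12-V_i\}.$$

Call an input *regular* if $(2h-n)s_i\ge1$ for all $i$. If all quotas are at least 1, then $h\ge n$ and the input is regular. When $h$ is large compared with $n$, quotas slightly above $\frac12$ suffice. The 2020 census is regular, since the left side is 1.43 for Wyoming.

**Theorem 3.** *Construction 1 is population monotone, and $|F_i-q_i|\le\frac32+ns_i$ on every input. On regular inputs it is ex ante proportional and satisfies*
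$$|F_i-q_i|\le\frac32+\frac{n-2}2s_i,\qquad\sqrt{\operatorname{Var}F_i}\le\sqrt{\frac3{32}}+\sqrt{\frac{1+(n-2)s_i^2}{12}}.$$

The inputs in Theorem 1 are regular for large $h$. So, among sublinear methods, the first bound is optimal up to $3/2$ seats for every share vector. The second is optimal up to $0.6$ seats and a factor of $\sqrt{2\pi e/12}<1.2$.

For the proof, let $\mathcal H$ be the hyperplane of vectors with sum zero, let $\Lambda=\mathcal H\cap\mathbb Z^n$, and let $\|x\|_s^2=\sum_ix_i^2/s_i$. The *Voronoi cell* $C_s$ consists of the points of $\mathcal H$ for which $0$ is a nearest point of $\Lambda$ in this norm. It is symmetric about $0$, and its translates by $\Lambda$ tile $\mathcal H$.

**Lemma 2.** *We have $C_s=\{w-(\sum_kw_k)s:w\in[-\frac12,\frac12]^n\}$. A uniform point $X$ of $C_s$ is obtained by choosing $j$ with probability $s_j$, setting $w_j=\frac12$, and drawing the other $w_k$ independently and uniformly. Moreover,*
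$$|X_i|\le\frac{1+(n-2)s_i}2,\qquad\mathbb EX_i^2=\frac{1+(n-2)s_i^2}{12}.$$

*Proof.* Let $x\in C_s$. Comparing $0$ with the difference of the $i$th and $j$th unit vectors gives $(x_i-\frac12)/s_i\le(x_j+\frac12)/s_j$ for all $i,j$. So $x-cs$ lies in the cube for some $c$, as required. Conversely, if $x=w-(\sum_kw_k)s$ and $a\in\Lambda$, then $\|x-a\|_s^2=\|w-a\|_s^2-(\sum_kw_k)^2$, which is minimized at $a=0$.

Thus $C_s$ is the projection of the cube along $s$. The projections of the facets $\{w_j=\frac12\}$ tile it and have volumes proportional to $s_j$, which proves the sampling rule. Finally, $X_i=(1-s_i)w_i-s_i\sum_{k\ne i}w_k$. This gives the bound on $|X_i|$, and conditioning on $j$ gives
$$\mathbb EX_i^2=\frac{s_i(1-s_i)}4+\frac{(1-s_i)^3+s_i^2(n-2+s_i)}{12}=\frac{1+(n-2)s_i^2}{12}.\qquad∎$$

*Proof of Theorem 3.* Monotonicity follows from Lemma 1. By Lemma 2, $V$ is uniform on the Voronoi cell for equal shares. So $\mathbb EV=0$, $|V_i|<1$, and $\operatorname{Var}V_i\le3/32$. Most importantly, $V$ is uniform modulo $\Lambda$, a property that does not depend on the norm.

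Fix a regular input. Among integer vectors with sum $h$, possibly with negative entries, let $a$ be nearest to $q+V$ in $\|\cdot\|_s$. Then $X=a-q-V$ lies in $C_s$ and is uniform modulo $\Lambda$, so it is uniform on $C_s$. As $a-q=V+X$, we get $\mathbb Ea=q$. Lemma 2 and the triangle inequality give both displayed bounds for $a$.

It remains to see that $F=a$. By Lemma 2, for some $w'$ in the cube,
$$a_i=\lambda s_i+V_i+w_i',\qquad\lambda=h-\sum_kw'_k\ge h-\frac n2.$$
Regularity gives $\lambda s_i\ge\frac12$, so $a_i>-1$ and hence $a_i\ge0$. The same equation shows that $x^i_t\le\lambda s_i$ for $t\le a_i$ and $x^i_t\ge\lambda s_i$ for $t>a_i$. Almost surely no two positive ratios $x^i_t/s_i$ coincide. Hence $F=a$.

For an arbitrary input, let $\lambda$ be the $h$th smallest ratio $x^i_t/s_i$. If $\lambda=0$, then $F_i\le1$ and $h\le n$, which suffices. Otherwise $d_i=F_i-\lambda s_i$ lies between $V_i-\frac12$ and $(V_i+\frac12)_+\le V_i+1$. So $|d_i|\le\frac32$ and $|\sum_jd_j|\le n$, and the bound follows from $F_i-q_i=d_i-s_i\sum_jd_j$. ∎

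## 5 Bounded Deviations with High Probability

We now require ex ante proportionality on all inputs. The following theorem keeps both axioms of the Poisson method in full. By Theorem 2, it fails for $\delta=0$ when $n\ge3$.

**Theorem 4.** *For all $n$ and $\delta>0$, there are a constant $C(n,\delta)$ and a population monotone, ex ante proportional method $F$ with*
$$\mathbb P\big[\,|F_i(p,h)-q_i|\le C(n,\delta)\text{ for all }p,h,i\,\big]\ge1-\delta.$$

### 5.1 A Potential for Ex Ante Proportionality

Consider random positive signposts. For real $p\in(0,\infty)^n$, let $\lambda_1(p)\le\lambda_2(p)\le\cdots$ be the sorted ratios $x^i_t/p_i$. With $\bar p=(\frac1n,\dots,\frac1n)$, define
$$\Phi_h(p)=\mathbb E\log\frac{|p|\,\lambda_h(p)}{\lambda_h(\bar p)}.$$
The logarithm is at most $\max_i|\log(ns_i)|$ in absolute value. The function $\Phi_h$ depends only on the shares, and it is linear in the law of the signposts. The next lemma is an envelope argument of the kind familiar from random utility models.

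**Lemma 3.** *If $\Phi_1+\dots+\Phi_h$ is constant, the method is ex ante proportional on all inputs with house size $h$.*

*Proof.* The signposts chosen at $p$ are also available at $p'$, so
$$\sum_{k\le h}\log\frac{\lambda_k(p')}{\lambda_k(p)}\le-\sum_iF_i(p,h)\log\frac{p_i'}{p_i}.$$
Taking expectations gives $\sum_i\mathbb EF_i(p,h)\log(p_i'/p_i)\le h\log(|p'|/|p|)$ for all real $p'>0$. Equality holds at $p'=p$, so the gradients agree there. That is, $\mathbb EF_i(p,h)/p_i=h/|p|$. ∎

### 5.2 Canceling a Small Bias

For $T\subseteq N$, let $\partial_T$ differentiate once in each coordinate in $T$. Let $\mathcal B$ be the Banach space of functions $g$ on $(0,\infty)^n$ that depend only on the shares, vanish at $\bar p$, and have continuous derivatives $\partial_Tg$ with
$$\|g\|=\max_{T\ne\emptyset}\ \sup_{|p|=1}|\partial_Tg(p)|<\infty.$$
Note that $|g|\le2\|g\|$ pointwise.

The first ingredient is a nearly unbiased method. Its early signposts resemble a Poisson process, and its later ones are nearly equally spaced. The proof is in Appendix A.

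**Lemma 4.** *For every $\eta>0$, there are random positive signposts with $\max_i\sup_y|Z_i(y)-y|<\infty$ almost surely and $\Phi_h=-\sum_{m\ge h}d_m$ for all $h$, where $d_m\in\mathcal B$ and $\sum_{m\ge1}\|d_m\|\le\eta$.*

The second ingredient is a family of methods with prescribed bias. These have huge deviations, but we will use them rarely.

**Lemma 5.** *There are reals $\gamma_1,\gamma_2,\dots$, depending only on $n$, with $|\gamma_1|>\sum_{j\ge2}|\gamma_j|$ and the following property. For all $m\ge1$ and $g\in\mathcal B$ with $\|g\|\le1$, there are random positive signposts with $\Phi_h=-\sum_{j:\,jm\ge h}\gamma_j\,g$ for all $h$.*

*Proof.* Take a smooth $\kappa$ with compact support in $(0,\infty)$ such that $\int\kappa(\lambda)\,d\lambda/\lambda=0$ and $\int\kappa(\lambda)\,d\lambda\ne0$. Put
$$\gamma_j=\int\kappa(\lambda)\,e^{-\lambda}\frac{\lambda^j}{j!}\,\frac{d\lambda}\lambda.$$
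Replacing $\kappa(\lambda)$ by $\kappa(\lambda/\epsilon)$ makes $\gamma_1$ of exact order $\epsilon$ and $\sum_{j\ge2}|\gamma_j|=O(\epsilon^2)$. Fix $\epsilon$ small enough for the required inequality. Then multiply $\kappa$ by a positive constant so small that
$$S(y)=e^{-|y|}+\kappa(|y|)\,g(y)$$
satisfies $(-1)^n\partial_NS\ge0$ whenever $\|g\|\le1$. This is possible by the product rule. Since $S$ agrees with $e^{-|y|}$ for small and for large $|y|$, the function $(-1)^n\partial_NS$ is the density of a random vector $Y$ with $\mathbb P[Y_i>y_i\ \forall i]=S(y)$.

Independently of $Y$, take independent unit-rate Poisson processes $\Pi_i$. Let $Z_i(y)=m\,\Pi_i(y)$ for $y<Y_i$, and put all remaining signposts of state $i$ at $Y_i$. For $|p|=1$,
$$\mathbb P[\lambda_h(p)>\lambda]=\big(e^{-\lambda}+\kappa(\lambda)g(p)\big)\,\mathbb P[m\cdot\mathrm{Poisson}(\lambda)<h].$$
Subtract the value at $\bar p$ and integrate against $d\lambda/\lambda$. The left side gives $\Phi_h(p)$. Since $\int\kappa\,d\lambda/\lambda=0$, the right side gives the claimed expression. ∎

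*Proof of Theorem 4.* Take the $d_m$ from Lemma 4. We solve
$$\sum_{jm=k}\gamma_j\,g_m=-d_k\qquad(k\ge1)$$
for $g_1,g_2,\ldots\in\mathcal B$. On summable sequences in $\mathcal B$, the left side is $\gamma_1$ times the identity plus an operator of norm at most $\sum_{j\ge2}|\gamma_j|$. The Neumann series therefore gives a solution with $\sum_m\|g_m\|\le\eta/(|\gamma_1|-\sum_{j\ge2}|\gamma_j|)$. Choose $\eta$ so that this is at most $\delta/2$.

Mix the method of Lemma 4, with weight 1, and the methods of Lemma 5 for $(m,g_m/\|g_m\|)$, with weights $\|g_m\|$. Omit zero terms and normalize. Then $\Phi_h=0$ for all $h$. The mixture is ex ante proportional by Lemma 3 and population monotone by Lemma 1.

The first component is chosen with probability at least $1-\delta/2$. Given this choice, $\max_i\sup_y|Z_i(y)-y|$ is below a suitable constant with probability at least $1-\delta/2$. Lemma 1 then bounds all deviations. ∎

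## 6 A Sure Bound for a Fixed House Size

Many legislatures keep their size while populations change. For them, we need neither a failure probability nor a restriction on the profiles.

**Theorem 5.** *For every $n$ there is an $h_0(n)$ such that, for each $h\ge h_0(n)$, some lottery over signpost solutions is ex ante proportional on all profiles at house size $h$ and has all deviations at most $5n^2$. Consequently, there is a fixed-house population monotone and ex ante proportional method whose deviations are bounded by a constant depending only on $n$.*

In this section and Appendix B, implicit constants depend only on $n$, and $h$ is large. Call a law of positive signposts *tame* if $|Z_i(y)-y|\le5n$ surely and $\mathbb EZ_i(y)=O(y)$. Let $\Delta=\{q\ge0:|q|=h\}$, and let $\Delta_S$ be its face of vectors supported in $S$. For a tame law $P$ and $q\in\Delta$, put
$$\Psi_P(q)=h\int_0^\infty\mathbb E\big[(h-Z(\lambda q))_+-(h-\lambda h)_+\big]\frac{d\lambda}\lambda.\tag{3}$$
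For $q>0$ we have $(h-Z(\lambda q))_+=\#\{k\le h:\lambda_k(q)>\lambda\}$, so $\Psi_P$ equals $h(\Phi_1+\dots+\Phi_h)$ plus a constant. It suffices to find a tame law with constant $\Psi_P$.

Our starting point phases in a dither gradually, so that small states cause no trouble. Every pair of states gets a dither of its own, because we do not know which states will be large.

**Construction 2.** Draw the following independently:

- $U_0$ and $U_{ij}$ for $i<j$, uniform on $[-\frac12,\frac12]$, with $U_{ji}=-U_{ij}$;
- $U_1,\dots,U_n$, uniform on $(0,1)$;
- $W_1,\dots,W_n$, with a common smooth even density that is positive exactly on $(-2n-3,2n+3)$.

Let $V_i=W_i+U_0+\sum_{j\ne i}U_{ij}$, so that $|V_i|\le4n$. Let $K=16n$. Fix a smooth nondecreasing $\theta$ on $[0,\infty)$ that vanishes only at $0$, equals 1 on $[K,\infty)$, and has $\theta'\le1/(8n)$. With $v(y)=\operatorname{Var}\lfloor y+\theta(y)V_1+U_1\rfloor$ and $\varepsilon=1/h$, set
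$$\psi_i(y)=y+\theta(y)V_i+\tfrac{\varepsilon}{2}\,y\,v'(y),\qquad Z_i(y)=\lfloor\psi_i(y)+U_i\rfloor.$$
Denote the resulting law by $P_0$.

Call a smooth function on a face of $\Delta$ *local* if it depends only on the numbers $\min\{q_i,2K\}$. Let $\|\cdot\|_*$ be the $C^{2n+1}$ norm on the face. The next two lemmas are proved in Appendix B.

**Lemma 6.** *The law $P_0$ is tame, $\Psi_{P_0}$ is local, and $\|\Psi_{P_0}+\frac1{12}\|_*=O(1/h)$.*

**Lemma 7.** *There are a constant $c>0$ and a tame law $Q$ with $P_0\ge cQ$ such that the following holds. Let $|S|\ge2$, and let $g$ be a local function on $\Delta_S$ that vanishes on the relative boundary of $\Delta_S$. Then there are a tame law $Q_S$ and a weight $0\le c_S=O(\|g\|_*)$ such that $\hat g=c_S(\Psi_{Q_S}-\Psi_Q)$*

- *equals $g$ on $\Delta_S$,*
- *vanishes on each $\Delta_{S'}$ with $S\not\subseteq S'$, and*
- *is local on $\Delta$, with $\|\hat g\|_*=O(\|g\|_*)$.*

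*Proof of Theorem 5.* By symmetry, $\Psi_{P_0}$ has the same value at all vertices of $\Delta$. Subtracting this value leaves a local *error* of norm $O(1/h)$.

Go through the sets $S$ with $|S|\ge2$ in order of size. When we reach $S$, the error vanishes on all earlier faces, and so on the boundary of $\Delta_S$. Apply Lemma 7 to the negative of the error on $\Delta_S$, and add $\hat g$ to the error. The error now also vanishes on $\Delta_S$, and it is still local with norm $O(1/h)$. After fewer than $2^n$ steps it is zero. So $\Psi_P$ is constant for
$$P=P_0+\sum_Sc_S(Q_S-Q).$$
For large $h$ we have $\sum_Sc_S\le c$, so $P$ is a probability measure, and it is tame. Lemmas 1 and 3 give the first claim.

For the second claim, draw a separate solution for each house size. For $h<h_0(n)$, use the Poisson method, in which the $Z_i$ are independent unit-rate Poisson processes. It is ex ante proportional (Gölz et al. 2022), and its deviations are at most $h$. ∎

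## 7 Discussion

The large deviations of the Poisson method are unavoidable only in a narrow sense. They are forced when exact proportionality for very small states is combined with monotonicity across house sizes, and even then they can be confined to an event of arbitrarily small probability. On regular inputs, exact proportionality adds at most $3/2$ seats to the worst-case deviation that population monotonicity already requires.

Of our three methods, only dithered Webster is simple enough for practice. Like the Poisson method, it does not guarantee each state a seat, which no ex ante proportional method can do when a quota is below 1.

Several quantitative questions remain. Can the bound in Theorem 5 be reduced to $O(n)$ for all house sizes, matching Corollary 1? How fast must $C(n,\delta)$ grow as $\delta\to0$? And is there a single population monotone, ex ante proportional method in which almost every solution has bounded deviations?

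## Appendix A: Deferred Proof for Section 5

*Proof of Lemma 4.* A quantity *decays rapidly* in $x$ if it is $O((1+x)^{-k})$ for every $k$.

**A nearly equally spaced process.** Let $W$ have an even Schwartz density $\rho$ whose Fourier transform $\hat\rho$ is supported in $(-1,1)$. For example, take the normalized square of the inverse transform of an even smooth bump on $(-\frac12,\frac12)$. Let $\Theta:(-\frac12,\frac12)\to\mathbb R$ be odd, with
$$\Theta(x)=x\ \text{ on }[0,\tfrac14],\qquad\Theta(x)=x+\frac{e^{-1/(x-1/4)}}{1/2-x}\ \text{ on }(\tfrac14,\tfrac12).$$
Its inverse $\tau$ is smooth, odd, and concave on $[0,\infty)$, and $|\tau(w)|\le\min\{|w|,\frac12\}$. With an independent $U$ uniform on $(0,1)$, put $R(0)=0$ and
$$R(b)=\lfloor b+b\,\tau(W/b)+U\rfloor\qquad(b>0).$$
Then $R$ is nondecreasing, because $|\tau(w)-w\tau'(w)|\le\frac12$. Also $\mathbb ER(b)=b$ and $|R(b)-b|\le|W|+1$.

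Let $\chi_0(b,\omega)=\mathbb Ee^{\mathrm i\omega(R(b)-b)}$. The variable $b\tau(W/b)$ has density $\rho_b(x)=\rho(b\Theta(x/b))\,\Theta'(x/b)$ on $|x|<b/2$. Extended by zero, this is smooth in $(b,x)$, and
$$\chi_0(b,\omega)=\int\rho_b(z-b)\sum_{t\in\mathbb Z}(1-|z-t|)_+\,e^{\mathrm i\omega(t-b)}\,dz.$$
For $b\le2/3$, $R(b)$ is Bernoulli with mean $b$. So $\chi_0$ is smooth on $[0,\infty)\times\mathbb R$.

If $\rho_b$ is replaced by $\rho$ and $|\omega|\le\pi$, Poisson summation evaluates the integral as $\hat\rho(\omega)\big(\frac{\sin(\omega/2)}{\omega/2}\big)^2$. This is independent of $b$ and vanishes for $|\omega|\ge1$. The densities $\rho_b$ and $\rho$ differ only on $|x|\ge b/4$. There, they and their derivatives contribute terms that decay rapidly in $b$, since $\rho$ is Schwartz and the derivatives of $\Theta$ are bounded by powers of $|\Theta|$ up to constants. Hence, on $|\omega|\le\pi$, the difference between $\chi_0$ and this limit decays rapidly in $b$, together with all its derivatives.

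**The signposts.** For a parameter $K\ge1$, let $a(y)=Ky/(K+y)$ and $b(y)=y^2/(K+y)$, so that $a+b=y$. With independent unit-rate Poisson processes $\Pi_i$ and independent copies $R_i$ of $R$, set
$$Z_i(y)=\Pi_i(a(y))+R_i(b(y)).$$
Then $\mathbb EZ_i(y)=y$. Since $a<K$, we have $\sup_y|Z_i(y)-y|<\infty$ almost surely. Thus $|p|\lambda_h(p)/h\to1$, and $\Phi_h(p)\to0$ by bounded convergence.

For $m\ge1$, let $P_m(y)=\mathbb P[Z(y)=m]$ and
$$I_m(p)=\int_0^\infty P_m(\lambda p)\frac{d\lambda}\lambda=\mathbb E\log\frac{\lambda_{m+1}(p)}{\lambda_m(p)}.$$
Put $d_m=I_m-I_m(\bar p)=\Phi_{m+1}-\Phi_m$. Then $\Phi_h=-\sum_{m\ge h}d_m$. We show that $\|d_m\|=O(m^{-3/2})$ uniformly in $K$, and that $\|d_m\|\to0$ as $K\to\infty$ for each $m$. The lemma then follows by dominated convergence. All constants below are independent of $K$.

**Characteristic functions.** Let $\phi(\omega)=e^{\mathrm i\omega}-1-\mathrm i\omega$, and define
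$$\chi(y,\omega)=\mathbb Ee^{\mathrm i\omega(Z_1(y)-y)}=e^{a\phi}\chi_0(b,\omega),$$
$$\tilde\chi=\chi+\frac{\partial_y\chi}{\mathrm i\omega}=\chi+e^{a\phi}\,\frac{a'\phi\chi_0+b'\partial_b\chi_0}{\mathrm i\omega}.$$
Both equal 1 at $\omega=0$, because $\phi=O(\omega^2)$ and $\chi_0=1+O(\omega^2)$. For $|\omega|\le\pi$ and all $j,k\ge0$,
$$|(y\partial_y)^j\partial_\omega^k\chi|+|(y\partial_y)^j\partial_\omega^k\tilde\chi|=O\big((1+y)^{k/2}\big).\tag{4}$$
This follows from three observations.

- Since $\operatorname{Re}\phi\le-\omega^2/5$, $|\phi|\le\omega^2$, and $|\phi'|\le|\omega|$, we have $(a\partial_a)^j\partial_\omega^ke^{a\phi}=O((1+a)^{k/2})$.
- The operators $(b\partial_b)^j\partial^k_\omega$ give bounded functions when applied to $\chi_0$ or to $\partial_b\chi_0/\omega$.
- With $\nu=K/(K+y)\in(0,1]$, we have $ya'=\nu a$, $yb'=(1+\nu)b$, $a'=\nu^2$, $b'=1-\nu^2$, and $y\nu'=\nu^2-\nu$.

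For $1\le|\omega|\le\pi$, both $\chi$ and $\tilde\chi$ decay rapidly in $a$ and in $b$, and hence in $y$.

**Fourier inversion.** Fix $p$ with $|p|=1$ and a set $T$ of size $r\ge1$. Then
$$\partial_TI_m(p)=\int_0^\infty\lambda^{r-1}(\partial_TP_m)(\lambda p)\,d\lambda,\qquad(\partial_TP_m)(\lambda p)=\frac1{2\pi}\int_{-\pi}^\pi e^{\mathrm i\omega(\lambda-m)}(\mathrm i\omega)^rA(\lambda,\omega)\,d\omega,$$
where $A=\prod_{i\in T}\tilde\chi(\lambda p_i,\omega)\prod_{i\notin T}\chi(\lambda p_i,\omega)$. Uniformly in $p$, the function $A$ satisfies (4) with $\lambda$ in place of $y$, and $A(\lambda,0)=1$. It decays rapidly in $\lambda$ for $1\le|\omega|\le\pi$, since some $p_i\ge1/n$.

The function $e^{\mathrm i\omega\lambda}(\mathrm i\omega)^rA$ is $2\pi$-periodic in $\omega$, so repeated integration by parts in $\omega$ leaves no boundary terms. For every $k\ge0$ this gives
$$(\partial_TP_m)(\lambda p)=O\big((1+\lambda)^{k/2}|\lambda-m|^{-k}\big),\tag{5}$$
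which also justifies differentiating under the integral.

As $K\to\infty$, $\chi$ and $\tilde\chi$ converge locally uniformly to their counterparts for Poisson signposts. For these, $I_m=1/m$ is constant. Together with (5), this shows $\|d_m\|\to0$.

**The uniform bound.** Take smooth cutoffs $\beta$ and $\zeta$, equal to 1 on $[\frac12,2]$ and $[-1,1]$, and supported in $[\frac14,4]$ and $[-2,2]$, respectively. By (5) and the decay of $A$, inserting $\beta(\lambda/m)\zeta(\omega)$ into the double integral for $\partial_TI_m$ changes it by an amount that decays rapidly in $m$. Taylor's formula in $\omega$ gives
$$\beta(\lambda/m)\lambda^{r-1}A=B_0(\lambda)+\omega B_1(\lambda)+\omega^2B_2(\lambda)+\omega^3B_3(\lambda,\omega),$$
with $\partial_\lambda^jB_k=O(m^{r-1-j+k/2})$. Integrating by parts $r+k$ times in $\lambda$ turns the $k$th term into a constant multiple of
$$\iint e^{\mathrm i\omega(\lambda-m)}\zeta(\omega)\,\partial_\lambda^{r+k}B_k\,d\omega\,d\lambda,\qquad\text{where }\partial_\lambda^{r+k}B_k=O(m^{-1-k/2}).$$

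For $k=3$ this is $O(m^{-3/2})$, since the domain has area $O(m)$. For $k\le2$, integrate first in $\omega$, which produces a kernel that decays rapidly in $|\lambda-m|$. The terms $k=1,2$ are then $O(m^{-3/2})$. The term $k=0$ decays rapidly in $m$, because $B_0=\beta(\lambda/m)\lambda^{r-1}$ and so $\partial_\lambda^rB_0=0$ on $[m/2,2m]$. Hence $\|d_m\|=O(m^{-3/2})$. ∎

## Appendix B: Deferred Proofs for Section 6

*Proof of Lemma 6.* We first record three properties of Construction 2, treating $\varepsilon\ge0$ as a small free parameter.

**Moments.** The $V_i$ have mean zero and are uncorrelated, since the contributions $\frac1{12}$ of $U_0$ and $-\frac1{12}$ of $U_{ij}$ cancel. Given $V$, the $Z_i(y_i)$ are independent with means $\psi_i(y_i)$. Hence
$$\mathbb EZ(y)=|y|+\frac\varepsilon2\sum_iy_iv'(y_i),\qquad\text{and for }\varepsilon=0,\quad\operatorname{Var}Z(y)=\sum_iv(y_i).$$
Also $v(0)=0$, and $v$ is constant on $[K,\infty)$ because $V_1$ is uniform modulo 1.

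**Smoothness.** The vector $V$ has a smooth, compactly supported density, and
$$\mathbb P[Z_i(y_i)=a_i\ \forall i]=\mathbb E\prod_i(1-|\psi_i(y_i)-a_i|)_+.$$
This is smooth in $(y,\varepsilon)$, including at the boundary $y_i=0$. Where $y_i>0$, change variables from $V_i$ to $\psi_i(y_i)$, which moves the dependence into the density. Near $y_i=0$, we have $0\le\psi_i<1$, so the factor is affine in $\psi_i$. Apply this argument first with $\varepsilon=0$, which shows that $v$ is smooth, and then in general. For large $h$ we have $\psi_i'\ge\frac14$ and $|Z_i(y)-y|\le4n+2\le5n$, so $P_0$ is tame.

**Invariance.** Suppose that $y$ and $y'$ differ only in coordinates where both are at least $K$, and that $\ell=|y'|-|y|$ is an integer. Then $Z(y')$ has the law of $Z(y)+\ell$. Indeed, adding an integer to such a coordinate adds it to $Z$. Moving mass between two such coordinates $i,j$ has the effect of shifting $U_{ij}$. This preserves the law, because $Z$ is a 1-periodic function of $U_{ij}$.

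**The potential.** Let $B=5n^2$. Write $\Gamma_z(M)=(-M)_+$ for $z\ge0$ and $\Gamma_z(M)=M_+$ for $z<0$. With $\lambda=1+\varepsilon z$ and $M=Z(\lambda q)-h$, the bracket in (3) equals $\Gamma_z(M)-(M-z)\mathbf 1\{z<0\}$. Since $|M-z|\le B$, the first term vanishes for $|z|>B$. The second is integrated using the formula for $\mathbb EZ$. We obtain
$$\Psi_{P_0}(q)=-\frac12\sum_iv(q_i)+\int_{-B}^B\mathbb E\,\Gamma_z\big(Z((1+\varepsilon z)q)-h\big)\frac{dz}{1+\varepsilon z}.\tag{6}$$
Here $\lambda\in[\frac12,2]$, so invariance shows that $\Psi_{P_0}$ depends only on the numbers $\min\{q_i,2K\}$.

For $S\subsetneq N$, consider the region where $q_i\le4K$ for $i\in S$ and $q_j\ge2K$ for $j\notin S$. For large $h$, the interiors of these regions relative to $\Delta$ cover $\Delta$. Put $h_1=9nK+B$. Define $y(z)$ by $y_i=(1+\varepsilon z)q_i$ for $i\in S$, with the other coordinates equal to each other and $|y(z)|=h_1+z$. These other coordinates are at least $K$. By invariance, we may replace the argument of $\Gamma_z$ in (6) by $M(z)=Z(y(z))-h_1$.

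After this replacement, (6) is a smooth function of $(q_S,\varepsilon)$ on a fixed compact set that includes $\varepsilon=0$, and $h$ appears nowhere else. So it suffices to show that its value at $\varepsilon=0$ is $-\frac1{12}$.

At $\varepsilon=0$, the variable $M(z)$ has mean $z$ and variance $\sum_iv(q_i)$, and $M(z+1)$ has the law of $M(z)+1$. For $0\le z<1$ and an integer $M$, we have $\sum_{\ell\in\mathbb Z}\Gamma_{z+\ell}(M+\ell)=M(M-1)/2$. So the integral in (6) equals
$$\int_0^1\frac12\Big(\sum_iv(q_i)+z^2-z\Big)dz=\frac12\sum_iv(q_i)-\frac1{12}.\qquad∎$$

*Proof of Lemma 7.* Let $Q$ be the law obtained in Construction 2 by keeping the function $v$ but making the $V_i$ independent, with a common smooth density that is positive exactly on $(-n-3,n+3)$. The original $V$ has positive density on $[-n-3,n+3]^n$, so $P_0\ge cQ$ for a constant $c>0$. Under $Q$ the states are independent. Write $G_t(y)=\mathbb P[Z_1(y)\ge t]$ for the distribution function of the $t$th signpost. As above, it is smooth in $(y,\varepsilon)$. Since $\psi_1'\ge\frac14$, we have $G_1=1$ on $[4,\infty)$.

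**Room for perturbations.** If $\psi_1(y)\in(t-1,t)$ with positive probability, then $G_t'(y)$, $\mathbb P[Z_1(y)=t-1]$, and $\mathbb P[Z_1(y)=t]$ are all positive. This holds for all $y>0$ in a neighborhood of $[t-1,t]$. For $t\ge2K$ it holds whenever $|y-t|\le n+1$.

Accordingly, let $J_t=[t-n-1,t+n+1]$ for $t\ge2K$. For $t<2K$, let $J_t$ be a sufficiently small closed interval neighborhood of $[t-1,t]$ in $[0,\infty)$. By compactness and periodicity, the three quantities are bounded below on $J_t$, uniformly in $t$ and large $h$. The only exception is $\mathbb P[Z_1(y)=1]$ on $J_1$, which is at least a constant times $y$.

Call $(\eta_t)_{t\ge1}$ *admissible* if each $\eta_t$ is $c_1$-Lipschitz and vanishes outside $J_t$ and at its endpoints. If the constant $c_1$ is small, then the $G_t+\eta_t$ are distribution functions and $|\eta_t|+|\eta_{t+1}|\le G_t-G_{t+1}$. So they decrease with $t$. Applying their quantile functions to one uniform variable gives ordered signposts. For each $y$, the new count takes only values that were possible under $Q$, so tameness is preserved.

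**The target.** Let $r=|S|$ and $L=h+r-1$. Choose smooth $\rho_t\ge0$ on $[0,\infty)$ that are positive exactly on the interior of $J_t$ relative to $[0,\infty)$, and that are translates of each other for $t\ge2K$. Let $\kappa$ be a smooth probability density supported in $[-1,1]$. For $y\in[0,\infty)^S$ and $t\in\mathbb N^S$ with $|t|=L$, define
$$R_t(y)=(-1)^r\,g\Big(\frac{hy}{|y|}\Big)\,\kappa(|y|-h)\,\frac{|y|}h\cdot\frac{\prod_{i\in S}\rho_{t_i}(y_i)}{\sum_{|t'|=L}\prod_{i\in S}\rho_{t'_i}(y_i)}.$$
Set $R_t(y)=0$ if $|t|\ne L$ or $\kappa(|y|-h)=0$.

The denominator is bounded below when $\big||y|-h\big|\le1$. To see this, let $y_j$ be a largest coordinate and take $t'_i=\lfloor y_i\rfloor+1$ for $i\ne j$. Then $|t'|=L$ forces $|t'_j-y_j|\le n$.

It follows that $R_t$ has $C^{2n+1}$ norm $O(\|g\|_*)$ on the box $\prod_iJ_{t_i}$. It vanishes on the boundary of this box, either because of $\rho_{t_i}$ or, where $y_i=0$, because of $g$. Since $g$ is local, for $|t|=L$ the function $x\mapsto R_t(t+x)$ depends only on the *type* $(\min\{t_i,4K\})_{i\in S}$. There are $O(1)$ types.

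**Writing the target as an average of products.** For each type, extend $R_t(t+\cdot)$ to a periodic function of comparable $C^{2n+1}$ norm, and expand it in products of sines and cosines. The coefficient at frequency $k\in\mathbb Z^S$ is $O(\|g\|_*(1+\|k\|_\infty)^{-2n-1})$. So the coefficients remain summable after multiplication by $\prod_i(1+|k_i|)$.

Subtract from each one-variable factor its linear interpolant between the endpoints of its interval. This leaves the sum unchanged, because $R_t$ vanishes on the boundary of the box. We have now written $R_t(t+\cdot)$ as a combination of products of 1-Lipschitz functions that vanish at the endpoints, with coefficients of total size $O(\|g\|_*)$. Extend each factor by zero.

The indicator of a type is a product over $i$. Also,
$$\mathbf 1\{|t|=L\}=\int_0^1\cos\big(2\pi\omega(|t|-L)\big)\,d\omega,$$
and this cosine expands into $O(1)$ products of bounded functions of the individual $t_i$. Combining these expansions, there are random admissible sequences $(\eta_{i,t})_{t\ge1}$ for $i\in S$, and a weight $0\le c_S=O(\|g\|_*)$, such that
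$$R_t(y)=c_S\,\mathbb E\prod_{i\in S}\eta_{i,t_i}(y_i)\qquad\text{for all }t,y.\tag{7}$$

**The perturbed law.** To draw from $Q_S$, first draw these sequences. Independently, draw signs $\sigma_i\in\{\pm1\}$ for $i\in S$, uniformly subject to $\prod_i\sigma_i=1$. Then draw the states' signposts independently, using $G_t+\sigma_i\eta_{i,t}$ for $i\in S$ and $G_t$ for the other states. This law is tame.

The perturbation $\eta_{i,t}(y_i)$ moves probability from $Z_i=t-1$ to $Z_i=t$. When we expand the product law of $(Z_i(y_i))_i$, every term that perturbs a nonempty proper subset of $S$ cancels over the signs. Let $w(x)=(h-x)_+$ and $\nabla w(x)=w(x)-w(x-1)$. By (7),
$$c_S\big(\mathbb E_{Q_S}-\mathbb E_Q\big)w(Z(y))=\sum_{|t|=L}R_t(y_S)\;\mathbb E_Q\,\nabla^rw\Big(L+\sum_{j\notin S}Z_j(y_j)\Big).$$
Now $\nabla^rw(L)=(-1)^r$, and $\nabla^rw$ vanishes at all larger integers. Substitute into (3) and put $z=\lambda|q_S|-h$. This gives
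$$\hat g(q)=g\Big(\frac{hq_S}{|q_S|}\Big)\int\kappa(z)\prod_{j\notin S}\Big(1-G_1\Big(\frac{(h+z)q_j}{|q_S|}\Big)\Big)dz,$$
with $\hat g(q)=0$ if $q_S=0$.

This function equals $g$ on $\Delta_S$ and vanishes whenever $q_i=0$ for some $i\in S$. It also vanishes unless $q_j\le8$ for all $j\notin S$. Near that region, $|q_S|=h-\sum_{j\notin S}q_j\ge h/2$, so the map $q\mapsto hq_S/|q_S|$ has bounded derivatives. The map does not decrease any coordinate in $S$, and its scaling factor depends only on the small coordinates outside $S$. Hence $\hat g$ is local and $\|\hat g\|_*=O(\|g\|_*)$. ∎
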